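\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Conventions}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity of Frobenius structures on $F$-manifolds]{Rigidity of Frobenius structures on $F$-manifolds and integrality of their Stokes matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} We prove that the multiplication of an irreducible germ of a generically semi-simple Frobenius manifold determines its Dubrovin connection, provided that the spectral cover has only $ADE$ singularities in codimension one. Any two Frobenius structures on such a germ differ by a polynomial version of a Legendre transformation. When the caustic is dihedral, the Stokes matrices have entries in an explicit ring of real algebraic integers, which is $\Z$ if the spectral cover is normal. Rigidity and integrality both fail for the singularity $J_{10}$.

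\tableofcontents

\section{Introduction}

Hertling and Manin \cite{HM} isolated the part of a Frobenius manifold which makes no reference to the metric.

\begin{defn}
An $F$-manifold is a manifold $M$ whose tangent spaces carry a commutative and associative multiplication $\circ$, with a unit field $e$, such that
$$
L_{X\circ Y}(\circ)=X\circ L_Y(\circ)+Y\circ L_X(\circ).
$$
An Euler field is a vector field $E$ with $L_E(\circ)=\circ$. A Frobenius structure on $(M,\circ,e,E)$ is a flat metric $g$ such that $g(X\circ Y,Z)=g(X,Y\circ Z)$, the unit field is parallel, and $L_Eg=(2-d)g$ for a constant $d$.
\end{defn}

In singularity theory the $F$-manifold is present from the start, and the metric is added by the construction of K. Saito and M. Saito \cite{saitoK,saitoM,hert}. One $F$-manifold can carry many metrics. David and Strachan \cite{DS} studied two operations on the associated connections. Legendre transformations keep the multiplication. The duality, which extends work of Dubrovin and Manin \cite{dub-dual,manin}, twists it by an eventual identity; for the Euler field it produces the second structure connection. One would like to know how far such symmetries account for all the structures on a given $F$-manifold, and how much of the dual structure is already contained in the multiplication. David and Hertling \cite{DH} posed the problem of existence and uniqueness in terms of $(TE)$-structures, which generalize the Dubrovin connection. They formulated a conjecture for irreducible generically semi-simple germs (those whose tangent algebra at the base point is local) and proved it in dimension two.

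Near a generic semi-simple point the multiplication determines very little. All semi-simple germs of dimension $n$ are isomorphic, whereas their Frobenius structures depend on the $n(n-1)/2$ entries of a Stokes matrix, which vary freely \cite{dub}. We show that the opposite happens at an irreducible germ, in every dimension, under a hypothesis which involves only the generic points of the caustic. Any two Frobenius structures then have isomorphic Dubrovin connections. The isomorphism is a polynomial in the spectral parameter, and in the absence of resonances it is a Legendre transformation. In particular, every Frobenius structure on the base of a semi-universal unfolding comes from the Gauss--Manin system of the singularity. We also show that the Stokes matrices, and with them the monodromy of the dual structure, are integral in an appropriate sense. In singularity theory integrality comes from the Milnor lattice, and in quantum cohomology it is predicted by Dubrovin's conjecture \cite{dub-icm}. Here it is deduced from the caustic alone. We do not treat the existence problem.

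Uniqueness was known in dimension two \cite{DH} and for Euler fields with positive weights, which lead to Coxeter groups \cite[Theorem 5.25]{hert}. Flat structures on orbit spaces of reflection groups are studied in \cite{AL}. Stokes matrices at semi-simple points with coalescing eigenvalues are treated in \cite{CDG}, and the structure near generic points of the caustic in \cite{janda,reyes}. Several ideas used below come from elsewhere. For a smooth spectral cover, our formal classification is close to the uniqueness of simple microdifferential modules \cite{SKK}. The obstructions we meet belong to the Lagrangian deformation complex of \cite{SvS}. Reduction to generic points of the caustic by Hartogs' theorem is used in \cite{milanov} and has a microlocal counterpart in \cite{KV}. The induction on the distance between eigenvalues in Section \ref{integral-sect} is suggested by the wall-crossing of solitons \cite{CV} and by spectral networks \cite{GMN}.

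\subsection{Outline}

Section \ref{prelim-sect} collects what we need on spectral covers, $(TE)$-structures and the second structure connection. It also defines caustics of $ADE$ type and dihedral caustics (see Definition \ref{types}).

In Section \ref{formal-sect} we show that, if the caustic is of $ADE$ type, a $(TE)$-structure is determined formally by its first order part (see Theorem \ref{formal}). In Section \ref{conv-sect} we prove that formal isomorphisms converge on every irreducible generically semi-simple germ, whatever its caustic (see Theorem \ref{convergence}).

Section \ref{rigid-sect} contains our first main result, the rigidity of Frobenius structures (see Theorem \ref{main}), and its application to singularities (see Corollary \ref{sing}). At a reducible germ the theorem determines the blocks of the Stokes matrix which belong to coalescing eigenvalues.

Section \ref{integral-sect} contains our second main result. For any caustic, the entries of these blocks lie in the ring generated by those which occur at its generic points (see Theorem \ref{purity}). For a dihedral caustic they lie in the ring generated by certain numbers $2\cos(\pi/m)$ (see Theorem \ref{integral}).

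In Section \ref{example-sect} we show that the hypotheses on the caustic cannot be dropped. A three-dimensional irreducible germ carries a family of Frobenius structures with non-isomorphic Dubrovin connections and transcendental Stokes entries (see Theorem \ref{example}).

\section{Preliminary material}\label{prelim-sect}

\begin{conv}{\rm
All objects are holomorphic. Throughout, $(M,\circ,e,E)$ is a generically semi-simple $F$-manifold of dimension $n\geq 2$ with an Euler field. A germ $(M,0)$ is represented by a small polydisc. We write $C_X=X\circ$ and $U=C_E$.}
\end{conv}

\subsection{The spectral cover and the caustic}

We use the following facts from \cite[Chapters 2 and 3]{hert}. The spectral cover $L\subset T^*M$ is defined by the ideal $I$ generated by the functions
\begin{equation}\label{ideal}
\xi(e)-1,\qquad \xi(X)\xi(Y)-\xi(X\circ Y),
\end{equation}
where $\xi$ denotes a covector. It is reduced and Lagrangian, and the projection $\pi:L\rightarrow M$ is finite and flat. The map $X\mapsto\xi(X)$ identifies the algebra of vector fields with $\pi_*\OO_L$. So a function $h$ on $L$ defines an endomorphism $h\circ$ of $TM$, and Hartogs' theorem holds on $L$. A germ $(M,0)$ is a product of irreducible germs, one for each point of $L$ over $0$, and $E$ splits accordingly.

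The caustic $\mathcal K$, where $\circ$ is not semi-simple, is empty or a hypersurface. Outside $\mathcal K$ the eigenvalues $u_1,\dots,u_n$ of $U$ are local coordinates, the fields $\partial_i=\partial/\partial u_i$ are the idempotents, and the sheets of $L$ are the graphs of the $du_i$. Let $M^\circ$ be the set where $U$ has $n$ distinct eigenvalues. Its complement $\BB$ is empty or a hypersurface, and contains $\mathcal K$. Put $L^\circ=\pi^{-1}(M^\circ)$.

For an endomorphism $b$ of $TM$, let $\diag b$ be the function on $L^\circ$ whose value on the $i$-th sheet is the entry $b_{ii}$ in the frame of idempotents. An endomorphism-valued $1$-form $a$ defines in the same way a $1$-form $\diag a$ on $L^\circ$. If $a$ and $b$ are holomorphic on $M$, then $\diag a$ and $\diag b$ are meromorphic on $L$, because $C_{\partial_i}=\prod_{j\neq i}(U-u_j)/(u_i-u_j)$.

For $f\in I$ the Hamiltonian field $H_f$ is tangent to $L$, and these fields span the tangent space at smooth points. Let $\tilde E$ be the sum of the cotangent lift of $E$ and the radial field of the fibres of $T^*M$. It is tangent to $L$, it projects to $E$, and the symplectic form $\Omega$ satisfies $L_{\tilde E}\Omega=\Omega$.

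\begin{defn}\label{types}
i) The caustic is of $ADE$ type if, near every singular point of $L$ outside an analytic subset of codimension two in $L$, there is a symplectic splitting
$$
(T^*M,L)\cong(\Sigma'\times\Sigma'',\Gamma\times L''),
$$
where $L''$ is smooth and $\Gamma$ is a simple curve singularity in a surface $\Sigma'$.

ii) The caustic is dihedral if, at a generic point of each of its components, $M$ is the product of a semi-simple germ and a germ $I_2(m)$, $m\geq3$. The latter has coordinates $(t,x)$ with $e=\partial_t$ and $\partial_x\circ\partial_x=x^{m-2}e$.
\end{defn}

\begin{rem}\label{rem-types}{\rm
A splitting with some plane curve $\Gamma$ exists wherever $L$ has embedding dimension $n+1$ (see \cite{givental} or \cite[Theorem 2.14]{BH}). A dihedral caustic is of $ADE$ type, with $\Gamma=\{p^2=x^{m-2}\}$. By \cite[Theorem 4.7]{hert}, the caustic is dihedral as soon as only two sheets of $L$ meet over its generic points. This holds for all simple $F$-manifolds \cite[proof of Theorem 2.16]{BH}. The irreducible germs with $L$ smooth are the bases of semi-universal unfoldings of isolated hypersurface singularities \cite[Theorem 5.6]{hert}, and their caustics are generically of type $A_2=I_2(3)$. Hence the caustic is dihedral, with $m=3$, whenever $L$ is normal.}
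\end{rem}

\subsection{$(TE)$-structures}

Written in a frame, a $(TE)$-structure over $(M,0)$ \cite{DH} is a flat connection
$$
D=d+A+B\,dz,\qquad A=\sum_{k\geq0}z^{k-1}A_k,\qquad B=\sum_{k\geq 0}z^{k-2}B_k,
$$
on the pull-back of $TM$ to $(\C\times M,0)$, with $A_0=C$ and $B_0=-U$. The series converge, the $A_k$ are matrices of $1$-forms on $M$, and the $B_k$ are matrices of functions. A formal isomorphism from $D$ to $D'$ is a series $T=\sum_{k\geq0}T_kz^k$, whose coefficients are holomorphic on a common neighbourhood of $0$, such that $T_0$ is invertible and
\begin{equation}\label{iso}
dT+A'T-TA=0,\qquad \partial_zT+B'T-TB=0.
\end{equation}
Since $T_0$ commutes with $C$, it has the form $h\circ$.

Locally on $M^\circ$ there is a formal frame $v_i=\sum_{k\geq 0}v_{i,k}z^k$, unique up to constant factors, such that
\begin{equation}\label{frame}
Dv_i=\Big(d\Big(\frac{u_i}{z}\Big)+\alpha_i\frac{dz}{z}\Big)v_i
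\end{equation}
with constants $\alpha_i$ (see \cite[II.5]{sabbah}). The leading term $v_{i,0}$ is proportional to $\partial_i$. The exponents $\alpha_i$ are the values of $\diag B_1$, so there is one for each component of $L$.

Suppose that $D$ and $D'$ have the same exponents, and put
$$
\omega=\diag(A_1'-A_1).
$$
Over $M^\circ$ the formal isomorphisms are given locally by $Tv_i=c_iv_i'$, with constants $c_i\neq0$. The diagonal part of the constant term in the first equation (\ref{iso}) reads $dh=-h\omega$. Thus $\omega$ is closed, and every nowhere vanishing solution $h$ of this equation on $L^\circ$ is the leading term of a unique formal isomorphism over $M^\circ$.

We say that $D$ is of {\it Frobenius type} if
$$
D=\nabla+\frac{C}{z}+\Big(\frac{\mu}{z}-\frac{U}{z^2}\Big)dz,
$$
where $\nabla$ preserves a multiplication invariant metric $g$ and $\mu$ is skew-symmetric. The Dubrovin connection of a Frobenius structure is of this type, with $\nabla$ the Levi-Civita connection and $\mu=\frac{2-d}{2}-\nabla E$. So is a direct sum of Dubrovin connections on a product of $F$-manifolds. The frame $\partial_i/\sqrt{\eta_i}$, where $\eta_i=g(\partial_i,\partial_i)$, is orthonormal, so $\nabla$ and $\mu$ have zero diagonal in it. Hence the exponents vanish and we may normalize $v_{i,0}=\partial_i/\sqrt{\eta_i}$. The pairing $g(X(-z),Y(z))$ is flat, and (\ref{frame}) gives
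\begin{equation}\label{ortho}
g(v_i(-z),v_j(z))=\delta_{ij}.
\end{equation}

\subsection{The second structure connection and Stokes matrices}

Let $D$ be of Frobenius type. The equations
\begin{equation}\label{second}
(U-\lambda)\partial_\lambda\beta=\Big(\mu+\frac12\Big)\beta,\qquad \nabla_X\beta=-X\circ\partial_\lambda\beta
\end{equation}
define a flat connection on the set $\det(U-\lambda)\neq0$ in $M\times\C$. For a Frobenius manifold its restriction to $\lambda=0$ becomes the second structure connection of \cite{DS} under $\beta\mapsto E\circ\beta$. The form
$$
\langle\beta,\beta'\rangle=g(\beta,(\lambda-U)\beta')
$$
is constant on solutions. For $t\in M^\circ$ the series
\begin{equation}\label{period}
\beta_i=\sqrt{2\pi}\sum_{k\geq0}v_{i,k}\frac{(\lambda-u_i)^{k-1/2}}{\Gamma(k+1/2)}
\end{equation}
is a solution near $u_i$, defined up to sign, with $\langle\beta_i,\beta_i\rangle=2$. Every solution satisfies
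\begin{equation}\label{singular}
\beta=\tfrac12\langle\beta,\beta_i\rangle\beta_i+(\text{holomorphic at }u_i),
\end{equation}
so the monodromy around $u_i$ is the reflection $\beta\mapsto\beta-\langle\beta,\beta_i\rangle\beta_i$.

A distinguished system in a convex open set $N\subset\C$ consists of simple paths in $N$, from a base point to each of the $u_i\in N$, which meet only at the base point. Its Gram matrix is $(\langle\beta_i,\beta_j\rangle)$, with the $\beta_i$ continued along these paths. For a system of parallel rays in $\C$ the Gram matrix is $S+S^{t}$, where $S$ is the unipotent triangular Stokes matrix of $D$. For these facts see \cite[Lecture 5]{dub-pain} and \cite{BJL,guzzetti}.

\begin{defn}
Let $t_0\in M$ and let $N$ be a small disc around an eigenvalue of $U(t_0)$. The Gram matrices of distinguished systems in $N$, for $t\in M^\circ$ close to $t_0$, are called local Gram matrices at $t_0$.
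\end{defn}

For rays of generic direction, the diagonal blocks of $S+S^t$ which belong to eigenvalues coalescing at $t_0$ are local Gram matrices. If $U(t_0)$ has a single eigenvalue, for instance if $(M,t_0)$ is irreducible, there is only one block.

\section{Formal isomorphisms of $(TE)$-structures}\label{formal-sect}

A formal isomorphism over $M^\circ$ usually has poles along $\BB$, of order growing with the power of $z$. We show that, for a caustic of $ADE$ type, only the leading term can cause such poles.

\begin{thm}\label{formal}
Let $(M,0)$ be a germ whose caustic is of $ADE$ type, and let $D$, $D'$ be $(TE)$-structures over it with the same exponents.

i) They are formally isomorphic if and only if $\omega=d\varphi$ for a holomorphic function $\varphi$ on $L$. In this case there is a unique formal isomorphism with $T_0=e^{-\varphi}\circ$.

ii) If the normalization of $L$ is smooth, this condition always holds.
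\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{cocycle}
Let $k\geq0$ and suppose that $A_j=A_j'$ and $B_j=B_j'$ for $j\leq k$. Put $a=A'_{k+1}-A_{k+1}$ and $b=B'_{k+1}-B_{k+1}$. Then the functions
$$
(\diag a)(H_f)\quad(f\in I),\qquad (\diag a)(\tilde E)+\diag b
$$
are holomorphic on $L$.
\end{lem}

\begin{proof}
Subtracting the flatness equations of $D$ and $D'$, we find at the lowest order
$$
[C_X,a_Y]=[C_Y,a_X],\qquad [C_X,b]+[U,a_X]=0.
$$
It follows that $a_e$ and $a_E+b$ commute with every $C_Z$. So does
$$
Q=C_Xa_Y+a_XC_Y-a_{X\circ Y},
$$
since
$$
[C_Z,Q]=C_X[C_Y,a_Z]+[C_X,a_Z]C_Y-[C_XC_Y,a_Z]=0.
$$
An endomorphism which commutes with every $C_Z$ is the multiplication by its value on $e$. Hence $\diag a_e$, $\diag(a_E+b)$ and $\diag Q$ are holomorphic on $L$.

On the $i$-th sheet the Hamiltonian fields of the functions (\ref{ideal}) project, up to sign, to $e$ and to $X(u_i)Y+Y(u_i)X-X\circ Y$. The values of $\diag a$ on these vectors are $\diag a_e$ and $\diag Q$. This suffices, because $H_f|_L$ depends linearly over functions on $f\in I$.
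\end{proof}

\begin{lem}\label{poles}
Suppose that the caustic is of $ADE$ type. Let $\theta$ be a closed meromorphic $1$-form on $L$ such that $\theta(H_f)$ is holomorphic for all $f\in I$.

i) If $\theta=dh$ with $h$ meromorphic, and $kh+\tilde E(h)$ is holomorphic for some integer $k\geq1$, then $h$ is holomorphic on $L$.

ii) If $\theta(\tilde E)$ is holomorphic, then outside a subset of codimension two $\theta$ is locally the differential of a holomorphic function on $L$.
\end{lem}

\begin{proof}
At smooth points the fields $H_f$ span the tangent space, so $\theta$ is holomorphic there. By Hartogs' theorem it remains to consider a point where $L=\Gamma\times L''$.

Choose Darboux coordinates $(y,\eta)$ on $\Sigma''$ with $L''=\{\eta=0\}$. Choose coordinates $(x,p)$ on $\Sigma'$ in which $\Gamma$ is defined by a weighted homogeneous polynomial $\gamma$, and normalize the positive weights by $w_x+w_p=1$. Since $\Gamma$ is simple, the weighted degree $\delta$ of $\gamma$ satisfies
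\begin{equation}\label{ade}
\delta<2.
\end{equation}
Put $E_0=w_xx\partial_x+w_pp\partial_p$ and $V=\gamma_p\partial_x-\gamma_x\partial_p$. Up to invertible factors, $V$ and the $\partial_{y_j}$ are Hamiltonian fields of elements of $I$. Hence $\theta(V)$ and the $\theta(\partial_{y_j})$ are holomorphic. Integrating in the variables $y$ and subtracting the differential of a holomorphic function, we may assume that $\theta$, and $h$ in case i), are pulled back from $\Gamma$.

Write the symplectic form of $\Sigma'$ as $\sigma\,dx\wedge dp$. The equation $(E_0+1)(c\sigma)=\sigma$ has a holomorphic solution $c$, with $c(0)=1$. The field $cE_0+\sum\eta_j\partial_{\eta_j}$ is tangent to $L$, and the Lie derivative of $\Omega$ along it is $\Omega$. Its difference with $\tilde E$ is therefore a Hamiltonian field $H_f$ tangent to $L$. Then $f$ is constant on $L$, and we may take $f\in I$. So $\tilde E$ can be replaced by $cE_0$ in the hypotheses.

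i) The space of meromorphic functions on $\Gamma$ modulo $\OO_\Gamma$ is graded by the eigenvalues of $E_0$. Suppose that the class of $h$ is non-zero, and let the homogeneous function $h_w$, of weight $w$, represent its lowest component. Since $(k+cE_0)h\in\OO_\Gamma$ and $c(0)=1$, we have $w=-k$. The field $V$ is homogeneous of weight $\delta-1$, so $V(h_w)\in\OO_\Gamma$. But $V(h_w)$ has weight $\delta-1-k$, which is negative by (\ref{ade}). Hence $V(h_w)=0$ and $h_w$ is constant on each branch. As $w\neq0$, this gives $h_w=0$, a contradiction.

ii) Since $\theta(E_0)\in\OO_\Gamma$, we can write $\theta(E_0)=c_0+E_0(\varphi)$, with $c_0\in\C$ and $\varphi\in\OO_\Gamma$. The $i$-th branch has a parameter $s$ with $E_0=w_is\partial_s$, $w_i>0$, and on it $\theta-d\varphi=c_0\,ds/(w_is)$. The condition $\theta(V)\in\OO_\Gamma$ says that $\theta$ is a section of the dualizing sheaf of $\Gamma$, so its residues add up to zero. Thus $c_0=0$ and $\theta=d\varphi$.
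\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
i) Necessity follows from $dh=-h\omega$. Conversely, let $T$ be the formal isomorphism over $M^\circ$ with $T_0=e^{-\varphi}\circ$. We have to show that its coefficients extend holomorphically to $M$. We may replace $D$ by $GDG^{-1}$ and $T$ by $TG^{-1}$, where $G$ is a polynomial in $z$ with coefficients holomorphic on $M$ and with constant term an invertible multiplication. It is enough to achieve $T\equiv1$ modulo $z^k$ in this way, for every $k$. For $k=1$ take $G=T_0$.

Suppose that $T\equiv1$ modulo $z^k$, with $k\geq1$. By (\ref{iso}), $[C,T_k]=A_k-A_k'$ is holomorphic. Applying this to $e$, we see that $T_k$ differs from the multiplication by $T_k(e)$ by a holomorphic endomorphism, which we absorb in $G$. So we may assume that $T_k=h\circ$, with $h$ a function on $L^\circ$. Then (\ref{iso}) gives $A_j=A_j'$ and $B_j=B_j'$ for $j\leq k$. At the next order it gives
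$$
dT_k+[A_1,T_k]+[C,T_{k+1}]+a=0,\qquad kT_k+[B_1,T_k]-[U,T_{k+1}]+b=0,
$$
with $a$ and $b$ as in Lemma \ref{cocycle}. The diagonal parts of these equations are
$$
dh=-\diag a,\qquad kh=-\diag b.
$$
Thus $h$ is meromorphic on $L$, and by Lemma \ref{cocycle} it satisfies the hypotheses of Lemma \ref{poles} i). So $h$ is holomorphic, and $G=1+z^kh\circ$ completes the induction.

ii) Apply Lemma \ref{cocycle} with $k=0$. Here $\diag b=0$, since the exponents agree. By Lemma \ref{poles} ii), outside codimension two $\omega$ is locally the differential of a holomorphic function $\varphi_{\rm loc}$ on $L$. On the smooth normalization $\tilde L$ it is therefore holomorphic, and equal to $d\varphi$ for a function $\varphi$ which vanishes at all points over $0$.

Near a generic point of a codimension one component of the singular locus of $L$, the difference $\varphi-\varphi_{\rm loc}$ is constant on each branch. Hence $\varphi(q)-\varphi(q')$ is constant on each $(n-1)$-dimensional component of the germ $\tilde L\times_L\tilde L$. It vanishes over $0$, so the constants on the different branches agree. Thus $\varphi$ is holomorphic on $L$ outside codimension two, and hence everywhere.
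\end{proof}

\section{Convergence of formal isomorphisms}\label{conv-sect}

No hypothesis on the caustic is needed in this section. At a point of $M^\circ$ a formal isomorphism diverges in general, the obstruction being the Stokes matrices. The maximum principle removes this obstruction when all the eigenvalues of $U$ come together.

\begin{thm}\label{convergence}
Let $T$ be a formal isomorphism between two $(TE)$-structures over $(M,0)$.

i) There are constants $c,\rho>0$ such that $\|T_k\|\leq c\,k!\,\rho^{-k}$ for all $k$, on a neighbourhood of $0$.

ii) If $U(0)$ has a single eigenvalue, then $T$ converges near $(0,0)\in\C\times M$.
\end{thm}

\begin{proof}
The second equation (\ref{iso}) reads
\begin{equation}\label{recursion}
kT_k-[U,T_{k+1}]+\sum_{j=0}^k\big(B'_{j+1}T_{k-j}-T_{k-j}B_{j+1}\big)=0.
\end{equation}
Put $m_k=\|T_k\|$. The sum in (\ref{recursion}) is bounded by $c_1\sum_{j=0}^kr^jm_{k-j}$, for constants $c_1,r>0$. We shall use the elementary estimate
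\begin{equation}\label{elementary}
\sum_{j=0}^kx^j\,(k-j)!\leq e^{x}\,k!,\qquad x\geq0.
\end{equation}

i) On a compact subset of $M^\circ$, the operator $[U,\cdot\,]$ has a bounded inverse on off-diagonal endomorphisms. So (\ref{recursion}) bounds the off-diagonal part of $T_{k+1}$. The diagonal part of (\ref{recursion}), with $k+1$ in place of $k$, bounds the diagonal part of $(k+1)T_{k+1}$. For large $k$ the two bounds together give
$$
m_{k+1}\leq c_2\Big(km_k+\sum_{j=0}^kr^jm_{k-j}\Big).
$$
By induction and (\ref{elementary}), $m_k\leq c\,k!\,\rho^{-k}$ on the compact set, for suitable $c$ and $\rho$.

Now choose coordinates $(x,x')\in\C\times\C^{n-1}$ such that the $x$-axis is not contained in $\BB$. For suitable small radii, the set $\{|x|=r_1,\ |x'|\leq r_2\}$ lies in $M^\circ$. The $T_k$ are holomorphic, so the bound on this set holds on the whole polydisc.

ii) The operator $[U(0),\cdot\,]$ is nilpotent. Hence there is a norm on the space of matrices for which $[U(t),\cdot\,]$ has operator norm at most $\rho/8$, for $t$ near $0$. Changing the norm affects only $c$ and $c_1$. By (\ref{recursion}),
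\begin{equation}\label{backward}
km_k\leq\frac{\rho}{8}\,m_{k+1}+c_1\sum_{j=0}^kr^jm_{k-j}.
\end{equation}
For $\varepsilon>0$ put $w_k=(2r)^k+\varepsilon\,k!\,(2/\rho)^k$. Using (\ref{elementary}), we get
$$
\frac{\rho}{8}\,w_{k+1}+c_1\sum_{j=0}^kr^jw_{k-j}\leq\Big(\frac{k+1+\rho r}{4}+c_1\big(2+e^{r\rho/2}\big)\Big)w_k.
$$
The right hand side is less than $kw_k$ for $k\geq k_0$, where $k_0$ does not depend on $\varepsilon$ or $t$.By i), $m_k/w_k$ tends to zero, so it attains its maximum, which is positive. By (\ref{backward}) this cannot happen at an index $k\geq k_0$. Therefore
$$
m_k\leq w_k\max_{l<k_0}m_l(2r)^{-l}\quad\text{for all }k.
$$
Letting $\varepsilon\rightarrow0$ we obtain a geometric bound, uniform in $t$.
\end{proof}

Theorems \ref{formal} and \ref{convergence} together give the following classification.

\begin{cor}\label{TE}
Let $(M,0)$ be an irreducible germ whose caustic is of $ADE$ type. Two $(TE)$-structures over it are holomorphically isomorphic if and only if they have the same exponents and $\omega\in d\OO_L$. If the normalization of $L$ is smooth, a $(TE)$-structure is determined up to holomorphic isomorphism by its exponents.
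\end{cor}

\begin{rem}{\rm
The last statement covers the germs $I_2(m)$ treated in \cite{DH}, and the bases of unfoldings of all isolated hypersurface and boundary singularities \cite[Theorems 5.6 and 5.14]{hert}. We do not know whether it holds without the assumption on the normalization. For Frobenius structures this assumption is not needed, as we show next.}
\end{rem}

\section{Rigidity and Legendre transformations}\label{rigid-sect}

Let $u$ be an invertible vector field which is parallel for a Frobenius structure $g$. The Legendre transformation by $u$ \cite{dub,DS} replaces $g$ and its Levi-Civita connection by
\begin{equation}\label{legendre}
g'(X,Y)=g(u\circ X,u\circ Y),\qquad \nabla'_XY=u^{-1}\circ\nabla_X(u\circ Y).
\end{equation}
This is the gauge transformation by $T=u^{-1}\circ$. If $T$ is allowed to be a polynomial in $z$, such transformations account for all Frobenius structures on an irreducible germ.

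\begin{thm}\label{main}
Let $(M,0)$ be a germ whose caustic is of $ADE$ type. Let $D$ and $D'$ be the Dubrovin connections of two Frobenius structures $g$ and $g'$ on it or, more generally, any two $(TE)$-structures of Frobenius type.

i) There is a formal isomorphism $T$ from $D$ to $D'$ such that
$$
g'(T(-z)X,T(z)Y)=g(X,Y).
$$

ii) With a suitable choice of the signs of the $\beta'_i$, the local Gram matrices of $D$ and $D'$ at $0$ coincide.

iii) If $(M,0)$ is irreducible, $T$ is a polynomial in $z$. Its degree is the difference between an eigenvalue of $\mu$ and an eigenvalue of $\mu'$. If $g$ and $g'$ are Frobenius structures and no such difference is a positive integer, then $g'$ is a Legendre transform of $g$.
\end{thm}

We begin with a lemma, which will be used again in Section \ref{example-sect}.

\begin{lem}\label{polynomial}
Let $T$ be a formal isomorphism between $(TE)$-structures of Frobenius type, which converges at a point $t$. Then $T(t,z)$ is a polynomial in $z$, whose degree is the difference between an eigenvalue of $\mu$ and an eigenvalue of $\mu'$.
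\end{lem}

\begin{proof}
At $t$ we have $\partial_zT=z^{-2}[U,T]+z^{-1}(T\mu-\mu'T)$. This equation is singular only at $0$ and $\infty$, and $\infty$ is a regular singular point. So $T$ is entire and of polynomial growth. Its top coefficient $T_l$ satisfies $lT_l=T_l\mu-\mu'T_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) Both metrics are invariant, so $g'(X,Y)=g(q\circ X,Y)$ for an invertible vector field $q$. On the $i$-th sheet the function $q$ is $\eta_i'/\eta_i$. The exponents of $D$ and $D'$ vanish, and in the frame of idempotents the diagonal of $\nabla$ is $\frac12d\log\eta_i$. Hence $\omega=\frac12d\log q$. Since $q$ does not vanish, it has a holomorphic logarithm near each point of $L$ over $0$. Theorem \ref{formal} gives a formal isomorphism with $T_0=q^{-1/2}\circ$. With suitable signs we have $Tv_i=v_i'$, and (\ref{ortho}) shows that $T$ preserves the pairings.

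ii) By Theorem \ref{convergence} i), the series
$$
\hat T(\zeta)=\sum_{k\geq1}T_k\frac{\zeta^{k-1}}{(k-1)!}
$$
converges for $|\zeta|<\rho$. Let $N$ be a small disc, of diameter less than $\rho$, around an eigenvalue of $U(0)$. For $u_i\in N$, the relations $Tv_i=v_i'$ and (\ref{period}) give
$$
\beta_i'(\lambda)=T_0\beta_i(\lambda)+\int_{u_i}^\lambda\hat T(\lambda-s)\beta_i(s)\,ds.
$$
This formula persists under analytic continuation along a path in $N$ from $u_i$ to $u_j$. Split the integral at $u_j$. The integral from $u_i$ to $u_j$ is holomorphic in $\lambda\in N$. In the remaining terms substitute (\ref{singular}) for $\beta_i$. We obtain
$$
\beta_i'=\tfrac12\langle\beta_i,\beta_j\rangle\beta_j'+(\text{holomorphic at }u_j).
$$
Comparing with (\ref{singular}) for $D'$, we find $\langle\beta_i',\beta_j'\rangle=\langle\beta_i,\beta_j\rangle$.

iii) The first two assertions follow from Theorem \ref{convergence} ii) and Lemma \ref{polynomial}. If $T=T_0$, then (\ref{legendre}) holds with $u=q^{1/2}$, and $u$ is $\nabla$-parallel because $e$ is $\nabla'$-parallel.
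\end{proof}

Let $f$ be an isolated hypersurface singularity. The base of its semi-universal unfolding has a Frobenius structure whose Dubrovin connection is the Fourier--Laplace transform of the Gauss--Manin system, twisted by a power of $z$ \cite{saitoM,hert}. For this structure the $\beta_i$ are periods of vanishing cycles. The Gram matrices are the symmetric intersection matrices of distinguished bases, normalized to have $2$ on the diagonal (see \cite[Section 8]{hert-tt}).

\begin{cor}\label{sing}
Let $(M,0)$ be a germ of a Frobenius manifold with smooth spectral cover, and let $f_1,\dots,f_r$ be the singularities which correspond to its irreducible factors. Then each local Gram matrix at $0$ is an orthogonal sum of intersection matrices of distinguished bases of those $f_k$ which belong to the eigenvalue considered. If $r=1$, the Dubrovin connection is isomorphic to the one defined by the Gauss--Manin system of $f_1$.
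\end{cor}

\begin{proof}
On an irreducible factor the Euler field is unique up to a multiple of the unit field \cite[Lemma 3.4]{hert}, and this multiple can be absorbed in $f_k$ as a constant. Apply Theorem \ref{main}, taking for $D'$ the direct sum of the Dubrovin connections of the $f_k$.
\end{proof}

\begin{rem}{\rm
At a semi-simple point all the $f_k$ are of type $A_1$, and we recover the vanishing of the Stokes entries between coalescing eigenvalues \cite{CDG}. Smooth spectral covers with non-trivial $f_k$ occur in the quantum cohomology of coadjoint varieties \cite{PS}. Wherever the potential converges, Corollary \ref{sing} computes the corresponding blocks of the Stokes matrix.}
\end{rem}

\section{Integrality of the Stokes matrices}\label{integral-sect}

We now turn to the values of the local Gram matrices. The first theorem holds for an arbitrary caustic.

\begin{thm}\label{purity}
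Let $M$ be a generically semi-simple Frobenius manifold and $R$ a subring of $\C$. Suppose that the local Gram matrices have entries in $R$ at all points of $\mathcal K$ outside a nowhere dense analytic subset of $\mathcal K$. Then they have entries in $R$ at every point of $M$.
\end{thm}

\begin{thm}\label{integral}
Let $M$ be a connected, generically semi-simple Frobenius manifold with dihedral caustic. Let $R$ be the ring generated by the numbers $2\cos(\pi/m)$, where $I_2(m)$ runs through the types of the components of the caustic; in particular, $R=\Z$ if $L$ is normal.

i) All local Gram matrices have entries in $R$.

ii) If $U$ has a single eigenvalue at some point of $M$, then the Stokes matrices have entries in $R$ at every point of $M^\circ$.
\end{thm}

We introduce some terminology. Let $t\in M^\circ$ and let $N\subset\C$ be a bounded convex open set with no eigenvalue of $U(t)$ on its boundary. Consider all solutions obtained by continuing the $\pm\beta_i$, $u_i\in N$, along paths in $N$ to a common base point. We call $(t,N)$ {\it integral} if all their pairings lie in $R$.

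These solutions form the orbit of the vectors of one distinguished system, and of their negatives, under the group generated by the corresponding reflections. So $(t,N)$ is integral if and only if one Gram matrix in $N$ has entries in $R$. Integrality passes from $N$ to smaller sets. By the flatness of (\ref{second}), it is preserved when $t$ moves in $M^\circ$ and no eigenvalue crosses $\partial N$. A segment $[u_i,u_j]$ is called integral at $t$ if $(t,N)$ is integral for its sufficiently thin convex neighbourhoods $N$.

We need three lemmas.

\begin{lem}\label{dihedral}
Suppose that only two eigenvalues coalesce at $t_0$, and that there are local coordinates near $t_0$, with $x$ among them, in which $(u_1-u_2)^2$ is a constant multiple of $x^m$, $m\geq2$. Then $\langle\beta_1,\beta_2\rangle\in\Z[2\cos(\pi/m)]$ for any distinguished system in a small disc around the double eigenvalue.
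\end{lem}

\begin{proof}
Near the double eigenvalue, the singular set of (\ref{second}) is the product of the curve $y^2=x^m$ and a smooth space. The local fundamental group of its complement is generated by the two loops of a distinguished system, which satisfy the braid relation of length $m$. So the two reflections satisfy $(s_1s_2)^m=1$.

Put $b=\langle\beta_1,\beta_2\rangle$. If $\beta_1$ and $\beta_2$ are proportional, then $b=\pm2$. Otherwise $s_1s_2$ has determinant $1$ and trace $b^2-2$ on their span, so $b=\pm2\cos(k\pi/m)$ for some integer $k$. This is an integer polynomial in $2\cos(\pi/m)$.
\end{proof}

\begin{lem}\label{segments}
If all segments between the eigenvalues of $U(t)$ in $N$ are integral, then $(t,N)$ is integral.
\end{lem}

\begin{proof}
We use induction on the number of eigenvalues in $N$. Choose a line which separates one of them, say $u_1$, from the others, and let $N'$ be the part of $N$ which contains the others. By induction $(t,N')$ is integral.

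Take a base point very close to $u_1$, on the side which faces the line. Join it to each eigenvalue by a segment, making small detours if necessary to obtain a distinguished system. The pairings $\langle\beta_1,\beta_j\rangle$ are computed in thin neighbourhoods of the segments $[u_1,u_j]$, so they lie in $R$. For $i,j\neq1$ the path from $u_i$ to $u_j$ through the base point can be pushed into $N'$ without crossing an eigenvalue. So $\langle\beta_i,\beta_j\rangle\in R$ as well.
\end{proof}

\begin{lem}\label{disc}
Under the hypotheses of Theorem \ref{purity}, fix a point $0\in M$ and local coordinates at it. There is $\rho>0$ and there are closed affine discs $\Delta$, passing arbitrarily close to $0$, with the following properties.

i) The set $\Delta\cap\BB$ is finite. For $t\in\partial\Delta$, the $n$ eigenvalues of $U(t)$ are at mutual distance greater than $\rho$.

ii) At the points of $\Delta\cap\BB$ the local Gram matrices have entries in $R$.

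iii) Let $t$ be an interior point of $\Delta$ and let $a\neq b$ be eigenvalues of $U(t)$. There are points $t'\in\Delta\cap M^\circ$, arbitrarily close to $t$, such that $|a'-b'|<|a-b|$ for all eigenvalues $a'$ near $a$ and $b'$ near $b$ of $U(t')$.
\end{lem}

\begin{proof}
Choose a disc centred at $0$ whose boundary lies in $M^\circ$. Property i) holds, with one and the same $\rho$, for all nearby discs. We show that ii) and iii) hold for almost all of the lines which carry these discs.

Let $\mathcal Z$ be the union of the singular locus of $\BB$ and the exceptional subset of $\mathcal K$. It has codimension at least two in $M$, so almost all lines avoid it. At $t\in\BB\setminus\mathcal Z$, the product decomposition of $(M,t)$ leaves two possibilities:
\begin{itemize}
\item $M$ is semi-simple at $t$, and exactly two of the $u_i$ coincide;
\item exactly one irreducible factor has dimension greater than one, and different factors have different eigenvalues.
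\end{itemize}
Property ii) follows from Lemma \ref{dihedral}, with $m=2$, in the first case, and from the hypothesis in the second.

On almost all lines no difference $u_i-u_j$ is locally constant. At points of $M^\circ$, property iii) then follows from the open mapping theorem.

Let $t\in\BB\setminus\mathcal Z$. There are at most two pairs $(\xi,\xi')$ of points of $L$ over $t$ with $\xi(E)=a$ and $\xi'(E)=b$. The covectors $\xi-\xi'$ are non-zero, and they are linearly independent if there are two of them. Let $v$ be the direction of the line and $t'=t+\varepsilon v$. The sheets of $L$ are the graphs of the $du_i$, so for one of these pairs
$$
a'-b'=a-b+\varepsilon\,(\xi-\xi')(v)+o(\varepsilon).
$$
Thus iii) holds at $t$ unless one of the numbers $(\xi-\xi')(v)$ vanishes, or there are two of them and their ratio is a negative real number. For fixed $t$ this excludes a set of directions of measure zero. The pairs consisting of a point of $\BB\setminus\mathcal Z$ and a direction form a manifold of dimension $2n-2$, which is also the dimension of the space of lines. So only a set of lines of measure zero is excluded.
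\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
Let $\rho$ and $\Delta$ be as in Lemma \ref{disc}. We claim that, for $t\in\Delta\cap M^\circ$, all segments of length less than $\rho$ are integral.

Suppose not, and let $\ell<\rho$ be the infimum of the lengths of the non-integral segments, over all $t\in\Delta\cap M^\circ$. By compactness there are non-integral segments at points $t_\nu\rightarrow t$ which converge to a segment $[a,b]$ of length $\ell$, where $a$ and $b$ are eigenvalues of $U(t)$. By property i), $t$ is an interior point of $\Delta$. Let $N$ be a thin convex neighbourhood of $[a,b]$, whose closure contains no eigenvalue of $U(t)$ outside $[a,b]$. Then $(t_\nu,N)$ is not integral for large $\nu$. A small punctured disc around $t$ in $\Delta$ is connected and lies in $M^\circ$. Hence $(t',N)$ is non-integral for {\it every} $t'$ in it.

If $\ell=0$, then $t\in\BB$ and this contradicts property ii). If $\ell>0$, choose $t'$ as in property iii). The eigenvalues of $U(t')$ in $N$ are close to eigenvalues of $U(t)$ on $[a,b]$, and any pair of the latter, other than $\{a,b\}$, is at distance less than $\ell$. So all the eigenvalues of $U(t')$ in $N$ are at mutual distance less than $\ell$. By the definition of $\ell$, the segments between them are integral, and by Lemma \ref{segments} so is $(t',N)$. This contradiction proves the claim.

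Now let $N$ be a small disc, of diameter less than $\rho$, around an eigenvalue of $U(0)$. Let $W$ be a polydisc around $0$ on which no eigenvalue meets $\partial N$, and choose $\Delta$ meeting $W$. By the claim and Lemma \ref{segments}, $(t,N)$ is integral for $t\in\Delta\cap W\cap M^\circ$. Since $W\cap M^\circ$ is connected, it is integral for all $t\in W\cap M^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
On $I_2(m)$ we have $(u_1-u_2)^2=16x^m/m^2$. So Lemma \ref{dihedral} verifies the hypothesis of Theorem \ref{purity}, which gives i). The statement about normal $L$ follows from Remark \ref{rem-types}. In case ii), near the given point the local Gram matrices are the full Gram matrices. Integrality of the full Gram matrices propagates over the connected set $M^\circ$, and the off-diagonal entries of $S$ are zero or entries of $S+S^t$.
\end{proof}

\begin{rem}{\rm
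i) In case ii) the $R$-span of the $\beta_i$ is invariant under the monodromy of the second structure connection in the variable $\lambda$. Moreover, only countably many Stokes matrices occur for all such Frobenius manifolds together.

ii) The genus one function $G$ of a Frobenius manifold extends across a component of the caustic of type $I_2(m)$ only if $m=3$ (see \cite[Theorem 14.6]{hert} and \cite{strachan}). So, for a dihedral caustic, regularity in genus one forces $R=\Z$.}
\end{rem}

\section{An $F$-manifold with a family of Frobenius structures}\label{example-sect}

The proof of Lemma \ref{poles} breaks down for $\delta=2$, that is, for the simple elliptic curve singularities. The following theorem shows that the conclusions of Theorems \ref{main} and \ref{integral} fail there too. It also shows that in dimension three the exponents no longer determine a $(TE)$-structure.

\begin{thm}\label{example}
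There is an irreducible, generically semi-simple germ $(M,0)$ of dimension three, whose spectral cover is the product of a curve singularity of type $J_{10}$ and a smooth surface, and a family $g_\kappa$, $\kappa\in\C$, of Frobenius structures on it, with the following properties.

i) The Dubrovin connections of the $g_\kappa$ are pairwise non-isomorphic, even formally.

ii) For all but countably many $\kappa$, the Stokes matrices of $g_\kappa$ have a transcendental entry.
\end{thm}

\begin{proof}
Consider the potential and the Euler field
$$
F=\tfrac12t^2y+\tfrac12tx^2+f(x,y),\qquad E=t\partial_t+\tfrac13x\partial_x-\tfrac13y\partial_y.
$$
The WDVV equations reduce to $f_{yyy}=f_{xxy}^2-f_{xxx}f_{xyy}$. By the Cauchy--Kovalevskaya theorem there is a unique solution with
$$
f=a_0x^5+a_1x^6y+a_2x^7y^2+O(y^3).
$$
By uniqueness it is homogeneous, so it equals $x^5$ times a holomorphic function of $s=xy$. We obtain an irreducible germ of a Frobenius manifold, with $\mu=\diag(-\frac23,0,\frac23)$.

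We have $\partial_x\circ\partial_x=f_{xxy}e+f_{xxx}\partial_x+\partial_y$, and the eigenvalues $p$ of $C_{\partial_x}$ satisfy
$$
p^3=f_{xxx}p^2+2f_{xxy}p+f_{xyy}.
$$
At $y=0$ they are $p=r_ix^2$, where the $r_i$ are the roots of
$$
r^3=60a_0r^2+60a_1r+14a_2.
$$
These roots can be prescribed, and we take them distinct. Then $L$ is the product of a smooth surface and the curve $\prod_i(p-r_ix^2)=0$, which is of type $J_{10}$. The canonical coordinates are $u_i=t+x^3\phi_i(s)$, with $\phi_i$ holomorphic. Since $\partial_xu_i$ and $\partial_yu_i$ are the eigenvalues of $C_{\partial_x}$ and $C_{\partial_y}$,
$$
3\phi_i(0)=r_i,\qquad \phi_i'(0)=r_i^2-60a_0r_i-30a_1.
$$
It follows that $\psi=(\phi_1-\phi_3)/(\phi_2-\phi_3)$ satisfies $\psi'(0)\neq0$.

Now replace the $r_i$ by $r_i+\kappa$, and denote the new objects by $\phi_i^\kappa$ and $\psi^\kappa$. We have $\psi^\kappa(0)=\psi(0)$. Define
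\begin{gather*}
s_\kappa=(\psi^\kappa)^{-1}(\psi(s)),\qquad
x_\kappa=x\left(\frac{(\phi_2-\phi_3)(s)}{(\phi^\kappa_2-\phi^\kappa_3)(s_\kappa)}\right)^{1/3},\\
y_\kappa=\frac{s_\kappa}{x_\kappa},\qquad
t_\kappa=t+x^3\phi_3(s)-x_\kappa^3\phi_3^\kappa(s_\kappa),
\end{gather*}
where the cube root equals $1$ at $s=0$. The map $(t,x,y)\mapsto(t_\kappa,x_\kappa,y_\kappa)$ is biholomorphic at $0$ and matches the canonical coordinates. So it is an isomorphism of $F$-manifolds with Euler fields. Let $g_\kappa$ be the pulled back metric. Its flat coordinates are $t_\kappa,x_\kappa,y_\kappa$, and on $y=0$ they are $t-\kappa x^3/3$, $x$ and $0$. Hence the Levi-Civita connections of the $g_\kappa$ are pairwise different.

i) Let $T$ be a formal isomorphism between the Dubrovin connections of $g_\kappa$ and $g_{\kappa'}$. It converges, by Theorem \ref{convergence}. No difference of eigenvalues of $\mu$ is a positive integer, so $T=T_0=h\circ$ by Lemma \ref{polynomial}. Then $T^{-1}e$ is a parallel eigenvector of $\mu$ with eigenvalue $-\frac23$, and hence a constant multiple of $e$. So $h$ is constant, the two Levi-Civita connections agree, and $\kappa=\kappa'$.

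ii) Suppose that the Stokes matrices of $g_\kappa$ and $g_{\kappa'}$ agree at a point of $M^\circ$, and hence near that point. The Stokes matrices classify connections with given formal type \cite[II.6]{sabbah}, so the formal isomorphism $v_i\mapsto v_i'$ converges there. The argument of i) shows that the Levi-Civita connections agree on an open set, and therefore $\kappa=\kappa'$. Thus, among the $g_\kappa$ defined on a given polydisc, the Stokes matrices at a fixed point of $M^\circ$ are pairwise different, and only countably many of them have algebraic entries. Countably many polydiscs suffice for all $\kappa$, and algebraicity of the entries does not depend on the point of $M^\circ$.
\end{proof}

\end{document}
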